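# The minimal distance exponent by digit reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pohoata proved that there are $n$ points in the unit square, with a line through each, such that every point is at distance at least $n^{-2/3-o(1)}$ from all the other lines. His proof uses totally real number fields of large degree. We give a one-page proof that uses only the pigeonhole principle and base-$B$ expansions. The points form a Cartesian product in the integer grid, and the slope at $(x,y)$ is obtained by writing the digits of $x$ backwards. The same point set gives induced point–line matchings of size $p^{3/2-o(1)}$ in $\mathbb F_p^2$ for all primes $p$, and Nikodym sets of size $p^2-p^{3/2-o(1)}$.

## 1. Introduction

For $n\ge2$ let
$$\Delta_{\rm PL}(n)=\sup\ \min_{i\ne j}\operatorname{dist}(p_i,\ell_j),$$
where the supremum is over all points $p_1,\dots,p_n\in[0,1]^2$ and all lines $\ell_1,\dots,\ell_n$ with $p_i\in\ell_i$.

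### Previous results

Cohen, Pohoata and Zakharov [2] introduced this quantity in their work on Heilbronn's triangle problem and proved $\Delta_{\rm PL}(n)\le n^{-2/3+o(1)}$. Logunov and Zakharov [6] improved the trivial lower bound $1/n$ by a power of $n$. Hunter, Pohoata, Verstraëte and Zhang [5] obtained $\Delta_{\rm PL}(n)\gtrsim n^{-0.8108}$ from sets of integers without square differences. Pohoata then proved that $2/3$ is the correct exponent.

**Theorem 1** (Pohoata [7, Theorem 1.1]). *For every $\varepsilon>0$ there is $n_0(\varepsilon)$ such that, for every integer $n\ge n_0(\varepsilon)$, there are points $p_1,\dots,p_n\in[0,1]^2$ and lines $\ell_1,\dots,\ell_n$ with $p_i\in\ell_i$ and*
$$\operatorname{dist}(p_i,\ell_j)\ge n^{-2/3-\varepsilon}\qquad(i\ne j).$$

To my knowledge, the proof in [7] is the only one in the literature. It has four ingredients:

1. the parabola construction of [5], which turns square-difference-free sets into point–line configurations;
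2. totally real number fields of arbitrarily large degree, whose trace-zero elements are square-difference-free;
3. lattice point counts in the ring of integers and in its trace-zero sublattice, under the Minkowski embedding;
4. the field norm, which turns non-incidence into a lower bound for the distance.

### What is new

We prove Theorem 1 by a different construction, which needs none of these four ingredients and no other quoted result. The verification consists of multiplying two numbers written in base $B$. The whole proof is in Section 2. It gives the explicit inequality
$$\Delta_{\rm PL}(n)\ \ge\ \tfrac13\,(2d)^{-2d-2}\;n^{-\frac23-\frac{10}{9d-6}}\qquad\text{for all integers } n,d\ge2. \tag{1}$$

Section 3 reduces the same point set modulo a prime. This reproves the second theorem of [7], on induced matchings over prime fields, and extends it from a positive-density set of primes to all large primes.

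### Sources of the ideas

Choosing digit vectors on a sphere is Behrend's idea [1]. Reflecting digits in the radix point is van der Corput's [3]. The fact that $\langle u-v,u\rangle$ is a small positive integer for distinct lattice points $u,v$ on a sphere is also used in the matching vector families of Dvir, Gopalan and Yekhanin [4]. From [7] we keep the general plan of exploiting a positive definite quadratic form in many variables. There it is the trace form, and Pohoata credits the trace-zero idea to GPT-5.6 Pro.

## 2. Proof of Theorem 1

Write $\|t\|$ for the distance from a real number $t$ to the nearest integer, and $|u|$ for the Euclidean length of a vector $u$. Let $d,M\ge2$ be integers, and put
$$B=(dM)^2,\qquad N=B^d.$$

**Lemma 2.** *There are a set $X\subset\{0,\dots,N-1\}$ with $|X|\ge M^{d-2}/d$ and numbers $s_x\in[0,1)$, for $x\in X$, such that*
$$\|s_x(x-x')\|\ge\frac1{2B}\qquad\text{for all distinct }x,x'\in X.$$

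*Proof.* For $u\in\{0,\dots,M-1\}^d$, the number $|u|^2$ is an integer in $[0,dM^2)$. By the pigeonhole principle, there is a set $U$ of at least $M^{d-2}/d$ such vectors, all of the same length. To each $u\in U$ associate
$$x=\sum_{i=1}^d u_iB^{i-1},\qquad s_x=\sum_{j=1}^d u_jB^{-j}.$$
In base $B$ these numbers read $x=u_d\dots u_2u_1$ and $s_x=0.u_1u_2\dots u_d$. So $0\le x<N$ and $0\le s_x<1$, and different vectors give different integers $x$. Let $X$ be the set of these integers.

Let $x,x'\in X$ come from distinct vectors $u,v\in U$. Then
$$s_x(x-x')=\sum_{i,j=1}^d(u_i-v_i)\,u_j\,B^{\,i-j-1}.$$
Split this sum into three parts.

* The terms with $i>j$ are integers.

* The terms with $i=j$ add up to $K/B$, where $K=\langle u-v,u\rangle$ is an integer. Since $|u|=|v|$, we have $K=\frac12|u-v|^2$. Hence $0<K\le \frac12dM^2<B$, and so $\|K/B\|\ge1/B$.

* There are fewer than $d^2/2$ terms with $i<j$, each of absolute value at most $M^2/B^2$. Their sum has absolute value at most $d^2M^2/(2B^2)=1/(2B)$.

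Therefore $\|s_x(x-x')\|\ge \frac1B-\frac1{2B}=\frac1{2B}$. ∎

*Proof of Theorem 1.* Take the point set
$$P=X\times\{0,\dots,N-1\},\qquad |P|\ge \frac{M^{d-2}}{d}\,(dM)^{2d}\ge M^{3d-2}. \tag{2}$$
Through each $(x,y)\in P$ draw the line of slope $s_x$. The vertical distance from another point $(x',y')\in P$ to this line is
$$|\,y'-y+s_x(x-x')\,|.$$
If $x'=x$, this is at least $1$. If $x'\ne x$, it is at least $1/(2B)$ by Lemma 2, because $y'-y$ is an integer. The slope lies in $[0,1)$, so in both cases the Euclidean distance is at least $1/(2\sqrt2B)>1/(3B)$.

Scale the configuration by $1/N$. We get at least $M^{3d-2}$ points in $[0,1]^2$, each with a line through it, and the distance from each point to each of the other lines is at least
$$\frac1{3BN}=\tfrac13(dM)^{-2d-2}.$$

Given $n\ge2$, choose $M=\lceil n^{1/(3d-2)}\rceil$, so that $2\le M\le2n^{1/(3d-2)}$. There are then at least $n$ point–line pairs, and we keep exactly $n$ of them. They satisfy
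$$\operatorname{dist}(p_i,\ell_j)\ \ge\ \tfrac13(2d)^{-2d-2}\,n^{-\frac{2d+2}{3d-2}}\qquad(i\ne j).$$
Since $\frac{2d+2}{3d-2}=\frac23+\frac{10}{9d-6}$, this proves (1). Finally, fix $d$ with $\frac{10}{9d-6}<\varepsilon$. The right-hand side is then at least $n^{-2/3-\varepsilon}$ for all sufficiently large $n$. ∎

**Remark.** Inequality (1) allows $d$ to grow with $n$. Taking $d=\lceil\sqrt{\log n/\log\log n}\,\rceil$ gives, for large $n$ and an absolute constant $C$,
$$\Delta_{\rm PL}(n)\ge n^{-2/3}\exp\!\big(-C\sqrt{\log n\,\log\log n}\,\big).$$

## 3. The same points modulo a prime

This section is not needed for Theorem 1.

An *induced matching* in $\mathbb F_p^2$ is a family of points $z_i$ and lines $\ell_i$ such that $z_i\in\ell_j$ if and only if $i=j$. Let $\operatorname{IM}(2,p)$ be the largest size of such a family. A set $S\subset\mathbb F_p^2$ is a *Nikodym set* if through every $z\in\mathbb F_p^2$ there is a line $\ell$ with $\ell\setminus\{z\}\subset S$.

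Vinh's incidence bound [8] gives $\operatorname{IM}(2,p)\le p^{3/2}+p$; see [5, §1.1]. The points outside a Nikodym set, with their lines, form an induced matching. Hence every Nikodym set has at least $p^2-p^{3/2}-p$ points.

In the other direction, Pohoata [7] proved $\operatorname{IM}(2,p)\gtrsim_\varepsilon p^{3/2-\varepsilon}$ for a positive-density set of primes depending on $\varepsilon$, namely those that split completely in his number field. For general primes, [5, Theorems 1.2 and 1.11] gives $\operatorname{IM}(2,p)\gtrsim p^{1.2334}$, and Nikodym sets of size at most $p^2-p^{1+c}$ for some absolute $c>0$. Our construction gives the sharp exponent in both problems, with no splitting condition on $p$.

**Theorem 3.** *For every $\varepsilon>0$ and every sufficiently large prime $p$, we have $\operatorname{IM}(2,p)\ge p^{3/2-\varepsilon}$, and $\mathbb F_p^2$ contains a Nikodym set of size at most $p^2-p^{3/2-\varepsilon}$.*

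*Proof.* Fix $d\ge2$ with $\frac{3d-2}{2d+2}>\frac32-\varepsilon$. For large $p$ put
$$M=\big\lfloor d^{-1}(p/4)^{1/(2d+2)}\big\rfloor,$$
so that $M\ge 2$ and $4BN\le p$. The set $P$ in (2) then embeds in $\mathbb F_p^2$, and $|P|\ge M^{3d-2}\ge p^{3/2-\varepsilon}$ once $p$ is large enough.

For $x\in X$ write $ps_x=t_x+\theta_x$, with $t_x\in\mathbb Z$ and $0\le\theta_x<1$. Through $(x,y)\in P$ draw the line in $\mathbb F_p^2$ of slope $t_x$. Suppose that it contains another point $(x',y')\in P$. Then $x'\ne x$, and $t_x(x-x')=y-y'+kp$ for some integer $k$. Consequently
$$|s_x(x-x')-k|=\frac{|y-y'+\theta_x(x-x')|}{p}<\frac{2N}{p}\le\frac1{2B},$$
which contradicts Lemma 2. So each of these lines meets $P$ only at its own point, and $\operatorname{IM}(2,p)\ge|P|$.

Now let $z\in\mathbb F_p^2\setminus P$. Since $P$ is a Cartesian product, the vertical line or the horizontal line through $z$ misses $P$. Thus every point of the plane, in $P$ or not, lies on a line whose other points avoid $P$. Hence $\mathbb F_p^2\setminus P$ is a Nikodym set. ∎
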